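\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\mon}{\Delta^{\mathrm{mon}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{\bf\Large Rainbow triangles and second neighborhoods\\ in edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-colored graph on $n$ vertices has a rainbow triangle if every vertex is incident with more than $n/2$ colors. We prove that it is enough for the degree and the color degree of every vertex to add up to $(1+o(1))n$. This condition unites the asymptotic form of the $n/2$ theorem with the semidegree case of the Caccetta--H\"aggkvist conjecture for triangles. It also determines, asymptotically, the color degree threshold for every minimum degree from $2n/3$ upward. The main step extends the recent solution of Seymour's second neighborhood conjecture to digraphs with $2$-cycles. We further show that minimum degree $(n+k)/2+o(n)$ is the threshold for a rainbow triangle when no color is used more than $k$ times and $k\ge n/\sqrt7$. Finally, for large $n$ we lower the best known constant in the triangle case of Aharoni's conjecture from $0.3988$ to $0.39$.
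\end{abstract}

\section{Introduction}

Our graphs are finite, without loops or parallel edges. A \emph{colored graph} is a graph $G$ with an arbitrary map $C$ from $E(G)$ to a set of colors. We write $e(G)$ for the number of edges, $d(v)$ for the degree of $v$, and $\delta(G)$ for the minimum degree. The \emph{color degree} $d^c(v)$ counts the different colors on the edges at $v$, and $\mon(G)$ is the largest number of edges of one color at one vertex. A triangle is \emph{rainbow} if it receives three colors.

H.~Li \cite{Li} and, independently, B.~Li, Ning, Xu and Zhang \cite{LNXZ} proved the conjecture of Li and Wang \cite{LW} that a colored graph on $n$ vertices has a rainbow triangle if $d^c(v)\ge (n+1)/2$ for all $v$. A properly colored $K_{n/2,n/2}$ shows that this is tight. The proof in \cite{LNXZ} passes to oriented graphs, and that paper draws attention to the Caccetta--H\"aggkvist conjecture, according to which the threshold for directed triangles is only $n/3$. Our main theorem accounts for both constants by one condition, valid for all colorings.

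\begin{theorem}\label{main}
Let $\varepsilon>0$ and let $G$ be a colored graph on $n\ge n_0(\varepsilon)$ vertices. If $d(v)+d^c(v)\ge(1+\varepsilon)n$ for every vertex $v$, then $G$ contains a rainbow triangle.
\end{theorem}

As $d(v)\ge d^c(v)$, this contains the asymptotic form of the $n/2$ theorem. It also shows that color degree $(1/3+\varepsilon)n$ suffices once $\delta(G)\ge 2n/3$.

The condition is tight on a whole family of graphs. For $h\ge1$ and $n\ge 3h+1$, take the vertex set $\mathbb Z_{3h+1}$ with arcs from each $i$ to $i+1,\dots,i+h$. Add a transitive tournament on $n-3h-1$ new vertices, and all arcs from $\mathbb Z_{3h+1}$ to it. Color each arc by its tail, forget the directions, and call the result $G_{n,h}$. There was no directed triangle, so there is no rainbow triangle. The vertices of $\mathbb Z_{3h+1}$ have $d(v)=n-1-h$ and $d^c(v)=h+1$, and both numbers are larger at the other vertices. This gives the following.

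\begin{corollary}
Fix $2/3\le x<1$. Among colored graphs on $n$ vertices with $\delta(G)\ge xn$, the least minimum color degree that forces a rainbow triangle is $(1-x+o(1))n$.
\end{corollary}

The term $\varepsilon n$ in Theorem \ref{main} cannot be replaced by a constant. Indeed, color each pair of points of $\{0,1\}^j$ by the first coordinate in which they differ. No triangle is rainbow, and $d(v)+d^c(v)=n-1+\log_2n$. (For complete graphs, color degree above $\log_2 n$ is known to suffice \cite{FLZ}.) There is, however, an exact statement behind the theorem. Call a color \emph{thin} in $G$ if $G$ has no path with three edges all of that color. Let $d^1(v)$ be the number of thin colors that occur on exactly one edge at $v$.

\begin{theorem}\label{exact}
Let $G$ be a colored graph on $n\ge1$ vertices. If $d(v)+d^1(v)\ge n+1$ for every vertex $v$, then $G$ contains a rainbow triangle.
\end{theorem}

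A properly colored $K_{n/2,n/2}$ shows that $n+1$ is best possible.

A second way to carry the directed problem over to colored graphs is to prescribe the sizes of the color classes.

\begin{conjecture}[Aharoni, see \cite{ADH}]\label{aharoni}
A colored graph on $n$ vertices in which $n$ colors are each used at least $n/3$ times contains a rainbow triangle.
\end{conjecture}

Aharoni, DeVos and Holzman \cite{ADH} proved this with $2n/5$ in place of $n/3$, and Hompe, Qu and Spirkl \cite{HQS} with $0.3988n$. We obtain two results in this direction.

\begin{theorem}\label{bounded}
Let $G$ be a colored graph on $n$ vertices and let $k\ge n/\sqrt7$ be an integer. Each of the following conditions forces a rainbow triangle.
\begin{enumerate}
\item[(a)] All colors are thin, $\mon(G)\le k$ and $\delta(G)\ge(n+k)/2$.
\item[(b)] No color is used more than $k$ times, and $\delta(G)\ge (n+k)/2+\varepsilon n$, where $\varepsilon>0$ and $n\ge n_0(\varepsilon)$.
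\end{enumerate}
\end{theorem}

\begin{theorem}\label{constant}
For large $n$, a colored graph on $n$ vertices in which $n$ colors are each used at least $0.39n$ times contains a rainbow triangle.
\end{theorem}

The color classes of $G_{n,h}$ are stars with at most $k=n-1-2h$ edges, and $\delta(G_{n,h})=(n+k-1)/2$. So (a) is sharp and (b) is asymptotically sharp. A regular graph whose edges form $n$ color classes of size $k$ has degree $2k$. Since $(1+1/\sqrt7)/4<0.3445$, applying (b) with $\max\{k,\lceil n/\sqrt7\rceil\}$ gives the next statement.

\begin{corollary}
For large $n$, a regular colored graph on $n$ vertices whose edges form $n$ color classes of the same size $k\ge0.345n$ contains a rainbow triangle.
\end{corollary}

All four theorems are deduced from results on digraphs. A \emph{digraph} has no loops or parallel arcs, but it may have \emph{digons}, that is, pairs of opposite arcs. It is an \emph{oriented graph} if it has none. We write $u\to v$ for an arc and $a(D)$ for the number of arcs, and $N^+,N^-,d^+,d^-$ have their usual meaning. For a vertex set $U$ put $F(U)=\bigcup_{u\in U}N^+(u)$ and $F^2(U)=F(F(U))$, and abbreviate $F(\{v\})$ to $F(v)$. Note that $v\in F^2(v)$ if $v$ lies on a digon. An \emph{out-component} of $v$ is the vertex set of a component of the undirected graph induced on $N^+(v)$.

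\begin{theorem}\label{second}
Let $D$ be a nonempty digraph in which no arc of a digon lies on a directed triangle. Then $|F^2(v)\setminus F(v)|\ge|F(v)|$ for some vertex $v$.
\end{theorem}

For oriented graphs this is Seymour's second neighborhood conjecture, which was proved by OpenAI \cite{OpenAI}; see \cite{BCCT,Two} for subsequent work. As noted in \cite{OpenAI}, that case already gives a directed triangle when all in- and out-degrees are at least $n/3$. Digons cannot be avoided for Theorem \ref{main}, since the properly colored $K_{n/2,n/2}$ corresponds to a digraph made of digons. They cannot be allowed freely either, as complete digraphs show.

Our proof of Theorem \ref{second} follows the plan of \cite{OpenAI}. It uses an arc deletion argument that goes back to Seacrest \cite{Seacrest}, an extremal choice of two families of pairs, and a pruning lemma proved with a commuting square of generic matrices. The diagonal, on which the families in \cite{OpenAI} are anchored, is no longer a valid starting point when there are digons. We replace it by a notion of admissible set, prove an inequality that pays for the digons (Claim 2), and give a relaxed form of the pruning lemma. We include all details and do not assume the result of \cite{OpenAI}.

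Put $\alpha=3-\sqrt7=0.3542\ldots$. The next theorem says that, in a dense graph, bounded out-components can be traded for bounded out-degrees.

\begin{theorem}\label{reorient}
Let $G$ be a graph on $n$ vertices, let $h=n-\delta(G)$, and let $k$ be a positive integer with $(6-4\alpha)h\le(2-2\alpha)n+\alpha k$. Suppose that $G$ has an orientation without directed triangles in which all out-components have at most $k$ vertices. Then $G$ has an orientation without directed triangles in which all out-degrees are at most $k$.
\end{theorem}

\begin{theorem}\label{missing}
Let $D$ be an oriented graph on $n$ vertices without directed triangles, with all out-degrees at most $k<n$. Then $n^2-2a(D)\ge(1-\alpha)(n-k)^2$.
\end{theorem}

Conjecture \ref{aharoni} remains open, as does the following conjecture, which it implies.

\begin{conjecture}[Caccetta and H\"aggkvist \cite{CH}]
An oriented graph on $n$ vertices in which every in-degree is at least $n/3$ has a directed triangle.
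\end{conjecture}

Hladk\'y, Kr\'al' and Norin \cite{HKN} proved this with $0.3465n$ in place of $n/3$. For Theorems \ref{reorient} and \ref{missing} we only need an earlier bound.

\begin{theorem}[Shen \cite{Shen}]\label{shen}
A nonempty oriented graph on $n$ vertices without directed triangles has a vertex of in-degree less than $\alpha n$.
\end{theorem}

\section{Proofs of the theorems}

We first show that a small random sample retains the relevant parameters and has a simpler coloring.

\begin{lemma}\label{sample}
Let $\eta>0$, $m\ge m_0(\eta)$ and $n\ge n_0(\eta,m)$. Every colored graph $G$ on $n$ vertices has an induced subgraph $H$ on $m$ vertices such that
\begin{enumerate}
\item[(i)] $d_H(v)/m\ge d_G(v)/n-\eta$ and $d^1_H(v)/m\ge d^c_G(v)/n-\eta$ for all $v\in V(H)$;
\item[(ii)] $\mon(H)/m\le\mon(G)/n+\eta$ and $e(H)/m^2\ge e(G)/n^2-\eta$;
\item[(iii)] every color used at most $n^{3/2}$ times in $G$ is thin in $H$.
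\end{enumerate}
\end{lemma}

\begin{proof}
Call the colors in (iii) \emph{small}. At most $\sqrt n$ colors are not small. So for each $v$ we can fix a set $R(v)$ of at least $d^c_G(v)-\sqrt n$ neighbors, joined to $v$ in distinct small colors. There are $O(n^{7/2})$ monochromatic paths with three edges in small colors, as one sees by choosing the first and last edges. There are at most $n^2$ triples $(v,u,u')$ with $u\in R(v)$, $u'\ne u$ and $C(vu')=C(vu)$, because $v$ and $u'$ determine $u$.

Let $W$ be a uniformly random set of $m$ vertices and let $H=G[W]$. With probability tending to $1$ as $n\to\infty$, the set $W$ contains none of these paths and triples. Then (iii) holds, and $d^1_H(v)\ge|R(v)\cap W|$ for $v\in W$.

Expose $W$ as a random sequence and condition on the vertices $v,u$ in two given positions. Consider the sets $N(v)$, $R(v)$ and, if $uv$ is an edge, $\{w: C(vw)=C(vu)\}$. By Hoeffding's inequality \cite{Hoeffding}, their proportions in $W$ are within $\eta/2$ of their proportions in $V(G)$, except with probability $O(e^{-\eta^2m/4})$. Likewise the mean of $d_G(v)/n$ over $W$ is within $\eta/2$ of $2e(G)/n^2$, with the same exceptional probability. A union bound over the pairs of positions gives (i) and (ii).
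\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}

Apply Lemma \ref{sample} with $\eta=\varepsilon/3$. Every vertex of $H$ satisfies $d_H(v)+d_H^1(v)>m$, so $H$ has a rainbow triangle by Theorem \ref{exact}. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{exact}.}

Assume that $G$ has no rainbow triangle. Define a digraph $D$ on $V(G)$ by putting $v\to u$ when $C(vu)$ is thin and occurs on no other edge at $v$. (Related digraphs are used in \cite{LNXZ,CMN}.) Then $|F(v)|=d^1(v)$.

Suppose that $v\to u\to w$ and $vw\in E(G)$. The first arc gives $C(vw)\ne C(vu)$ and the second gives $C(uw)\ne C(vu)$. Hence $C(vw)=C(uw)$, and this color is thin. It occurs twice at $w$, so $w\not\to v$. Thus $D$ has no directed triangle. Moreover $v\to w$. Otherwise another edge $vw'$ would have this color, with $w'\ne u$, and $uwvw'$ would be a monochromatic path.

Therefore $F^2(v)\setminus F(v)$ contains no neighbor of $v$ in $G$. The vertex $v$ given by Theorem \ref{second} satisfies $d^1(v)\le n-d(v)$, contrary to the hypothesis. \hfill$\Box$

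\medskip
The following observation is a form of the correspondence in \cite{LNXZ}.

\begin{lemma}\label{stars}
Let $G$ be a colored graph without rainbow triangles in which all colors are thin. Then $G$ has an orientation without directed triangles in which all out-components have at most $\mon(G)$ vertices.
\end{lemma}

\begin{proof}
Every monochromatic component is a star or a triangle. In each triangle component, give one edge a new color. This creates no rainbow triangle, since any other triangle through that edge has its two remaining edges of equal color. Now orient every star away from its center, orienting single edges arbitrarily. Each triangle has two edges of equal color, and both leave their common end. So no triangle is directed, and the arcs from $v$ to two adjacent out-neighbors have equal color. Hence all arcs from $v$ to one out-component have the same color.
\end{proof}

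\noindent\textbf{Proof of Theorem \ref{bounded}.}

(a) Assume that there is no rainbow triangle. We have $h=n-\delta(G)\le(n-k)/2$, and the inequality $(3-2\alpha)(n-k)\le(2-2\alpha)n+\alpha k$ is equivalent to $n\le\sqrt7\,k$. By Lemma \ref{stars} and Theorem \ref{reorient}, $G$ has an orientation without directed triangles and with out-degrees at most $k$. Its in-degrees are at least $\delta(G)-k\ge h$.

Apply Theorem \ref{second} to the reverse orientation. We obtain a vertex $v$ for which at least $h$ vertices $w\notin N^-(v)$ start a path $w\to u\to v$. No such $w$ is $v$ or an out-neighbor of $v$. So there are at most $h-1$ of them, a contradiction.

(b) The degree condition gives $k<n$. Apply Lemma \ref{sample} with $\eta=\varepsilon/2$ and large $m$. Then $H$ satisfies (a) with $\lceil(k/n+\eta)m\rceil$ in place of $k$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{constant}.}

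Assume that $G$ has no rainbow triangle. After deleting edges, there are exactly $n$ colors, each used $\lceil0.39n\rceil$ times. Take $\eta$ small and $m$ large, and put $k=\lfloor(0.39+2\eta)m\rfloor$. Lemmas \ref{sample} and \ref{stars} give a graph $H$ on $m$ vertices with $e(H)\ge(0.39-\eta)m^2$, and an orientation of $H$ with no directed triangle and no out-component larger than $k$.

As long as the current graph has $x>k$ vertices and a vertex of degree less than $0.7182x-0.077k$, delete that vertex. Let $H'$ be the final graph and $x$ its order. We claim that
\[
e(H')\le x^2/2-0.3228(x-k)^2 .
\]
This is clear if $x=k$. If $x>k$, then $x-\delta(H')\le0.2818x+0.077k$, so Theorem \ref{reorient} applies to $H'$, and the claim follows from Theorem \ref{missing}. Adding back the deleted edges, we get
\begin{align*}
e(H)&\le x^2/2-0.3228(x-k)^2+0.3591(m^2-x^2)-0.077k(m-x)+m\\
&=0.3591m^2-0.077km+m+\bigl(-0.1819x^2+0.7226kx-0.3228k^2\bigr)\\
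&\le0.3591m^2-0.077km+0.395k^2+m .
\end{align*}
For small $\eta$ and large $m$ this is less than $0.3895m^2$, a contradiction. \hfill$\Box$

\medskip
We turn to digraphs. Let $\Rightarrow$ be a relation on a finite set $V$. For $\cP\subseteq V\times V$ put
\begin{align*}
\Gamma_1\cP&=\{(i,j): p\Rightarrow i\text{ for some }(p,j)\in\cP\},\\
\Gamma_2\cP&=\{(i,j): s\Rightarrow j\text{ for some }(i,s)\in\cP\}.
\end{align*}
The next lemma is a variant of the pruning lemma of \cite{OpenAI}. In our version a quadruple $p,i,s,j$ may avoid both $\cZ$ and $\cN$, which is what happens at a digon.

\begin{lemma}\label{prune}
Let $\cR,\cS,\cZ,\cN\subseteq V\times V$. Suppose that whenever $(p,j)\in\cR$, $(i,s)\in\cS$, $p\Rightarrow i$ and $s\Rightarrow j$, we have
\begin{equation}\label{square}
(p,s)\in\cZ\quad\text{if and only if}\quad(i,j)\in\cN .
\end{equation}
Then there are $\cR'\subseteq\cR$ and $\cS'\subseteq\cS$ with $\Gamma_1\cR'\cap\Gamma_2\cS'\cap\cN=\emptyset$ and
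\[
|\cR'|+|\cS'|+|\cN\setminus(\Gamma_1\cR'\cup\Gamma_2\cS')|\ge|\cR|+|\cS|-|\cZ| .
\]
\end{lemma}

\begin{proof}
Choose algebraically independent reals $t_{uv}$ for the pairs $u\Rightarrow v$, and let $t_{uv}=0$ otherwise. Vectors indexed by a subset of $V\times V$ are extended by zero. Define linear maps
\begin{align*}
L:\R^{\cR}\to\R^{\cN},\quad L':\R^{\cZ}\to\R^{\cS}&\qquad\text{by}\qquad x\mapsto\Bigl(\sum\nolimits_p t_{pi}x_{pj}\Bigr)_{(i,j)},\\
K:\R^{\cN}\to\R^{\cS},\quad K':\R^{\cR}\to\R^{\cZ}&\qquad\text{by}\qquad x\mapsto\Bigl(\sum\nolimits_j t_{sj}x_{ij}\Bigr)_{(i,s)}.
\end{align*}
In row $(i,s)$ and column $(p,j)$, the product $KL$ has the entry $t_{pi}t_{sj}$ if $(i,j)\in\cN$, and $0$ otherwise. The product $L'K'$ has the entry $t_{pi}t_{sj}$ if $(p,s)\in\cZ$, and $0$ otherwise. By \eqref{square}, $KL=L'K'$.

The matrices of $K$ and $L$ are block diagonal, and the nonzero entries within a block are algebraically independent. So the rank of any submatrix of $K$ or $L$ is the size of a maximum matching in its support \cite{Edmonds}.

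Choose $\cS'\subseteq\cS$ to maximize $|\cS'|-|\Gamma_2\cS'\cap\cN|$, and put $\cN'=\Gamma_2\cS'\cap\cN$. By the defect form of Hall's theorem,
\begin{equation}\label{defS}
|\cS'|-|\cN'|=|\cS|-\rank K .
\end{equation}
In the support of $K$, every subset of $\cN'$ has at least as many neighbors in $\cS'$ as it has elements. Otherwise removing these neighbors would improve $\cS'$. Hence the submatrix of $K$ with rows $\cS'$ and columns $\cN'$ is injective.

Let $\cR_0=\{r\in\cR:\Gamma_1\{r\}\cap\cN'=\emptyset\}$. We show that every $x\in\ker K'$ is supported on $\cR_0$. Fix $p\Rightarrow i$, and define $y$ by $y_{ij}=x_{pj}$ for all $j$ with $(i,j)\in\cN'$, and by zero elsewhere. For $(i,s)\in\cS'$ we have
\[
(Ky)_{is}=\sum_{j:\,(i,j)\in\cN}t_{sj}x_{pj}.
\]
By \eqref{square}, this equals $(K'x)_{ps}=0$ if $(p,s)\in\cZ$, and it has no nonzero term if $(p,s)\notin\cZ$. The coordinates of $Ky$ with first index other than $i$ vanish as well. By injectivity $y=0$. As $p\Rightarrow i$ was arbitrary, $x$ is supported on $\cR_0$.

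The image of $x\mapsto(Lx,K'x)$ lies in the kernel of $(y,z)\mapsto Ky-L'z$, whose dimension is at most $|\cN|+|\cZ|-\rank K$. Therefore
\[
\dim(\ker L\cap\R^{\cR_0})\ge\dim(\ker L\cap\ker K')\ge|\cR|-|\cN|-|\cZ|+\rank K .
\]
Again by the defect form of Hall's theorem, the left side equals $|\cR'|-|\Gamma_1\cR'\cap\cN|$ for some $\cR'\subseteq\cR_0$. The set $\Gamma_1\cR'$ avoids $\cN'$, and adding \eqref{defS} gives the required inequality.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{second}.}

Call $F(v)\cup F^2(v)$ the \emph{ball} of $v$. In a counterexample, the ball of every vertex $v$ has fewer than $2|F(v)|$ elements. Choose a counterexample $D$ with as few vertices as possible, and then with as few arcs as possible. Write $V=V(D)$ and $n=|V|$. The hypothesis on digons passes to subdigraphs. A strong component with no outgoing arc is itself a counterexample, so $D$ is strongly connected. In particular all in- and out-degrees are positive.

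The first claim and its proof are essentially taken from \cite{OpenAI,Seacrest}.

\setcounter{claim}{0}
\begin{claim}
If $\emptyset\ne U\subsetneq V$, then $|F^2(U)\setminus F(U)|<|F(U)\setminus U|$.
\end{claim}

\begin{proof}
Put $E=F(U)\setminus U\neq\emptyset$ and $J=F(U)\cap U$. For $T\subseteq E$ let
\[
\phi(T)=2|T|-|(T\cup F(T))\setminus J| .
\]
Then $\phi(\emptyset)=0$ and $\phi(E)=|E|-|F^2(U)\setminus F(U)|$. If the claim fails, $\phi$ attains its maximum at some $T\ne E$. Delete all arcs from $U$ to $E\setminus T$. No ball grows, and vertices outside $U$ keep their out-neighbors. Suppose that $u\in U$ loses the set $S$ of out-neighbors. Its old ball contains $S\cup F(S)$, and its new ball lies in $J\cup T\cup F(T)$. So the ball loses at least
\[
|(S\cup F(S))\setminus(J\cup T\cup F(T))|=2|S|+\phi(T)-\phi(T\cup S)\ge2|S|
\]
elements. We have found a counterexample with fewer arcs, which is impossible.
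\end{proof}

Let $B(v)=N^+(v)\cap N^-(v)$. The hypothesis of the theorem says that $F^2(v)\cap B(v)=\emptyset$. Call $U\subseteq V$ \emph{$v$-admissible} if
\[
F(U)\cap N^-(v)=\emptyset\qquad\text{and}\qquad U\cap N^-(v)\subseteq B(v).
\]
This property passes to subsets. For such a set $U$ define
\[
W=W(v,U)=F(v)\cup U\cup F(U),\qquad W^*=F(W)\cup(W\setminus B(v)).
\]

\begin{claim}
If $U$ is $v$-admissible, then $|W^*|+|U|+|B(v)|<2|W|$.
\end{claim}

\begin{proof}
Put $S=F(v)\setminus(U\cup F(U))$ and $T=F(v)\setminus S$, and let
\[
X=F^2(U)\setminus F(U),\qquad S_0=S\cap F(T),\qquad Y=F(S)\setminus(F(v)\cup F(T)).
\]
The sets $F(U)$, $F(S)$ and $F(T)$ all avoid $B(v)$. Also $F(T)\subseteq F(U)\cup F^2(U)$ and $F(W)=F(U)\cup F^2(U)\cup F(S)$. It follows that $S_0\subseteq X\cap(W\setminus B(v))$ and
\[
W^*\setminus(W\setminus B(v))\subseteq(X\setminus S_0)\cup Y .
\]
Since $|W|-|U|=|F(U)\setminus U|+|S|$, it is enough to prove
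\begin{equation}\label{need}
|X|+(|Y|-|S_0|)<|F(U)\setminus U|+|S| .
\end{equation}

We have $U\ne V$, because $F(V)=V$ meets $N^-(v)$. By Claim 1, $|X|\le|F(U)\setminus U|$, with strict inequality if $U\ne\emptyset$. If $S=\emptyset$, then $U\ne\emptyset$ and $Y=S_0=\emptyset$, so \eqref{need} holds.

Let $S\ne\emptyset$ and delete the arcs from $v$ to $S$. The result is not a counterexample, and only $v$ can be responsible for this. Thus $|T\cup F(T)|\ge2|T|$. The ball of $v$ in $D$ is the disjoint union of $T\cup F(T)$, $S\setminus S_0$ and $Y$, and it has fewer than $2|T|+2|S|$ elements. Hence $|Y|-|S_0|<|S|$, and \eqref{need} holds again.
\end{proof}

Write $u\Rightarrow v$ if $u\to v$ or $u=v$. Let $\cN$ be the set of ordered pairs $(i,j)$, including those with $i=j$, that are joined by no arc in either direction. With $b=\sum_v|B(v)|$ we have $|\cN|=n^2-2a(D)+b$.

Call a pair $(\cP,\cQ)$ of subsets of $V\times V$ \emph{feasible} if
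\begin{itemize}
\item every column $P^j=\{p:(p,j)\in\cP\}$ is $j$-admissible,
\item every row $Q_i=\{s:(i,s)\in\cQ\}$ is $i$-admissible, and
\item $\Gamma_1\cP\cap\Gamma_2\cQ\cap\cN=\emptyset$.
\end{itemize}
The pair $(\emptyset,\emptyset)$ is feasible. Choose a feasible pair that maximizes
\[
|\cP|+|\cQ|+|\cZ|,\qquad\text{where }\cZ=\cN\setminus(\Gamma_1\cP\cup\Gamma_2\cQ).
\]
Put $W_i=W(i,Q_i)$ and $W^j=W(j,P^j)$. By admissibility, $W_i\setminus F(i)$ is row $i$ of $\Gamma_2\cQ\cap\cN$, and $W^j\setminus F(j)$ is column $j$ of $\Gamma_1\cP\cap\cN$. Consequently
\[
\cZ=\{(p,s): s\notin W_p,\ p\notin W^s\}
\]
and
\begin{equation}\label{total}
\sum_i|W_i|+\sum_j|W^j|=2a(D)+|\cN|-|\cZ|=n^2+b-|\cZ| .
\end{equation}
Now define
\[
\cR=\{(p,j): j\notin (W_p)^*\},\qquad \cS=\{(i,s): i\notin(W^s)^*\}.
\]
Summing Claim 2 over all rows and columns and using \eqref{total}, we obtain
\begin{equation}\label{gain}
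\begin{split}
|\cR|+|\cS|&>2n^2-2(n^2+b-|\cZ|)+|\cP|+|\cQ|+2b\\
&=|\cP|+|\cQ|+2|\cZ| .
\end{split}
\end{equation}

\begin{claim}
Column $j$ of $\cR$ is $j$-admissible, and row $i$ of $\cS$ is $i$-admissible.
\end{claim}

\begin{proof}
Let $(p,j)\in\cR$. As $F^2(p)\subseteq F(W_p)\subseteq(W_p)^*$, we have $j\notin F^2(p)$, that is, $F(p)\cap N^-(j)=\emptyset$. If $p\to j$, then $j\in W_p\setminus(W_p)^*\subseteq B(p)$, so $p\in B(j)$. The argument for $\cS$ is symmetric.
\end{proof}

\begin{claim}
The sets $\cR,\cS,\cZ,\cN$ satisfy \eqref{square}.
\end{claim}

\begin{proof}
Let $(p,j)\in\cR$, $(i,s)\in\cS$, $p\Rightarrow i$ and $s\Rightarrow j$. Call the quadruple \emph{exceptional} if $p=i$, $s=j$ and $j\in B(i)$. In that case $(p,s)=(i,j)$ lies in neither $\cZ$ nor $\cN$. We show that in every other case $(p,s)\in\cZ$ and $(i,j)\in\cN$.

Suppose that $s\in W_p$. Since $j\notin F(W_p)$, we have $s=j$. Then $s\in W_p\setminus(W_p)^*\subseteq B(p)$, so $p\in F(s)\subseteq W^s$. Since $i\notin F(W^s)$, we get $p=i$, and the quadruple is exceptional. The case $p\in W^s$ is symmetric.

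Suppose that $i\to j$. Since $j\notin F^2(p)$, we have $p=i$. Then $j\in W_p\setminus(W_p)^*\subseteq B(i)$, so $j\to i$. Since $i\notin F^2(s)$, we get $s=j$, and the quadruple is again exceptional. The case $j\to i$ is symmetric.
\end{proof}

Lemma \ref{prune} now gives a pair $(\cR',\cS')$, which is feasible by Claim 3. Its value is at least $|\cR|+|\cS|-|\cZ|$. By \eqref{gain} this exceeds $|\cP|+|\cQ|+|\cZ|$, contrary to the choice of $(\cP,\cQ)$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{reorient}.}

Among the orientations of $G$ with no directed triangle and no out-component larger than $k$, choose one that minimizes $\sum_u\max\{d^+(u)-k,0\}$. Suppose that $d^+(v)>k$ for some vertex $v$. Then $v$ has at least two out-components.

\setcounter{claim}{0}
\begin{claim}
Every out-component $S$ of $v$ contains a vertex of out-degree at least $k$.
\end{claim}

\begin{proof}
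If not, reverse all arcs from $v$ to $S$. A new directed triangle would contain an edge between $S$ and $N^+(v)\setminus S$, and there is no such edge. The vertices of $S$ now have out-degree at most $k$. The vertex $v$ has lost one out-component, and all other out-neighborhoods are unchanged. So the new orientation is allowed and has a smaller sum, a contradiction.
\end{proof}

Let $P$ be one out-component of $v$, and put $Q=N^+(v)\setminus P$ and $I=N^-(v)$. Choose $p\in P$ and $q\in Q$ of out-degree at least $k$. Every vertex is nonadjacent to at most $h$ vertices, itself included. Hence $a=h-|P|$ and $b=h-|Q|$ are nonnegative, and $|I|\ge n-3h+a+b$.

\begin{claim}
$(1-\alpha)(n-3h+b)\le a$ and $(1-\alpha)(n-3h+a)\le b$.
\end{claim}

\begin{proof}
Let $I_q$ be the set of neighbors of $q$ in $I$. As $q$ has no neighbor in $P$, we have $|I_q|\ge|I|-a\ge n-3h+b$. We show that $(1-\alpha)|I_q|\le a$, and may assume $I_q\neq\emptyset$. By Theorem \ref{shen}, some $x\in I_q$ has fewer than $\alpha|I_q|$ in-neighbors in $I_q$.

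There is no directed triangle, so $x\to q$, and $v$ and $q$ lie in one out-component $S$ of $x$. For the same reason every neighbor of $x$ in $P\cup N^+(q)$ is an out-neighbor of $x$. It is adjacent to $v$ or $q$, so it lies in $S$. The out-neighbors of $x$ in $I_q$ lie in $S$ too. The sets $P$, $N^+(q)$ and $I_q$ are disjoint, and therefore
\[
|P|+k+|I_q|\le|S|+h+\alpha|I_q|\le k+h+\alpha|I_q| .
\]
This proves the first inequality. The second follows by exchanging $(P,p)$ and $(Q,q)$.
\end{proof}

Adding the two inequalities and using $|P|+|Q|>k$, we find
\[
(1-\alpha)(2n-6h)\le\alpha(a+b)<\alpha(2h-k).
\]
This contradicts the hypothesis on $h$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{missing}.}

We use Theorem \ref{shen} in weighted form. For nonnegative vertex weights, not all zero, some vertex of positive weight has at most an $\alpha$-fraction of the total weight on its in-neighbors. This follows by approximating with rational weights and replacing vertices by independent sets. The same statement holds for out-neighbors.

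Consider variables $\mu_v\ge0$ and $A_{vw}\in[0,1]$, where $A_{vw}=0$ unless $v\to w$. Put $M_{vw}=1-A_{vw}-A_{wv}\ge0$. We minimize
\[
f=\sum_{v,w}M_{vw}\mu_v\mu_w\qquad\text{subject to}\qquad g_v=\sum_w(1-A_{vw})\mu_w\ge1\ \text{ for all }v .
\]
The minimum $\ell$ is attained and positive, since $f\ge\sum_v\mu_v^2$. Taking the adjacency matrix for $A$ and $\mu_v=1/(n-k)$ shows that $\ell\le(n^2-2a(D))/(n-k)^2$. So it suffices to prove $\ell\ge1-\alpha$, and we may assume $\ell<1$.

Fix an optimal solution. Feasible solutions for an induced subdigraph extend by zeros, so we may pass to the support of $\mu$ and assume that all $\mu_v$ are positive. If $\sum_v\mu_v=1$, the constraints force $A=0$ and $f=1$. Hence $\sum_v\mu_v>1$.

Scaling $\mu$ up increases every $g_v$, and the constraints on $A$ alone are box constraints, so the Karush--Kuhn--Tucker conditions hold. Thus there are multipliers $\lambda_v\ge0$, with $\lambda_v=0$ unless $g_v=1$, for the Lagrangian $f/2-\sum_v\lambda_vg_v$. Its derivative in $\mu_w$ gives
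\begin{equation}\label{kkt}
(M\mu)_w=\sum_v(1-A_{vw})\lambda_v .
\end{equation}
If $A_{vw}>0$, its derivative $(\lambda_v-\mu_v)\mu_w$ in $A_{vw}$ is at most $0$. If $A_{vw}=0$ for all $w$, then $g_v>1$ and $\lambda_v=0$. In both cases $\nu_v=\mu_v-\lambda_v\ge0$.

Multiplying \eqref{kkt} by $\mu_w$ and summing gives $\ell=\sum_v\lambda_v$. From \eqref{kkt} we then obtain, for every $w$,
\[
\sum_vA_{vw}\nu_v=g_w-\ell\qquad\text{and}\qquad(M\nu)_w=\sum_vA_{wv}\lambda_v .
\]
By the weighted bound applied to $\lambda$, there is $w$ with $\lambda_w>0$ and $(M\nu)_w\le\alpha\ell$. As $g_w=1$, the weights $A_{vw}\nu_v$ have sum $1-\ell$. Following the usual step in \cite{CH,Shen}, we apply the bound again to these weights. We get $u\to w$ with $\sum_vA_{vu}A_{vw}\nu_v\le\alpha(1-\ell)$.

If $A_{vu}>0$, then $A_{wv}=0$, since there is no directed triangle. Using also $\sum_vA_{vu}\nu_v\ge1-\ell$, we conclude that
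\[
(1-\alpha)(1-\ell)\le\sum_vA_{vu}(1-A_{vw})\nu_v\le(M\nu)_w\le\alpha\ell .
\]
This is equivalent to $\ell\ge1-\alpha$. \hfill$\Box$

\end{document}
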